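\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Isomorphic Factorizations of Trees]{Isomorphic Factorizations of Random Trees, Shallow Trees and Star Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many edges must be deleted from a tree so that the rest splits into $k$ isomorphic forests. For $k=2$, Alon, Caro and Krasikov \cite{ACK93} proved the bound $\mathcal{O}(m/\log\log m)$ for trees with $m$ edges and the bound $\mathcal{O}(\log^2 m)$ for star forests. We solve the problem for almost all labelled and unlabelled trees: with high probability, no deletion is needed for any $k$ that divides $m$. For fixed $k$, the proportion of exceptions is $m^{1-k+o(1)}$. For $k=2$ we also obtain the bound $m^{o(1)}$ for a class that includes all trees of bounded diameter, and we show that the worst case for star forests is $\log_\tau m+\mathcal{O}(1)$, where $\tau$ is the golden ratio.
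\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$k$-divisible} if its edges can be partitioned into $k$ isomorphic spanning subgraphs. Such a partition is an \emph{isomorphic factorization}. It can only exist if $k$ divides the number of edges, and a graph for which this condition suffices for every $k$ is called \emph{rational}. Harary, Robinson and Wormald \cite{HRW78} proved that complete graphs are rational.

For trees, no simple characterization can be expected: Graham and Robinson \cite{GR} showed that it is NP-hard to decide whether a tree is $2$-divisible (see also \cite{LLS13}). Harary and Robinson \cite{HR84} gave a polynomial algorithm for the variant in which both parts must be trees. Heinrich and Hor\'ak \cite{HH95} treated families of trees of maximum degree three.

Let $R_k(G)$ be the least number of edges whose deletion makes $G$ $k$-divisible. If $G$ has $m$ edges, then $R_k(G)\ge m \bmod k$. Alon, Caro and Krasikov \cite{ACK93} proved that $R_2(T)\in\mathcal{O}(m/\log\log m)$ for trees and that $R_2(F)\in\mathcal{O}(\log^2m)$ for \emph{star forests}, i.e., forests whose components are stars. We know of no published improvement of either bound. The results above also leave open whether a typical tree with an even number of edges is $2$-divisible.

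This paper answers the last question for all $k$, and improves the two bounds, the first one for a class of trees. Let $T_n$ be chosen uniformly from the labelled trees, or from the unlabelled trees, with $n$ vertices. Our results are the following.
\begin{itemize}
\item[(a)] With probability at least $1-n^{-1+o(1)}$ we have $R_k(T_n)=(n-1)\bmod k$ for all $k\geq 2$ at once, and the parts can be taken to be star forests. Hence almost all trees are rational (Theorem~\ref{thm:random} and Corollary~\ref{cor:rational}).
\item[(b)] For fixed $k\ge2$ and $n\equiv1\pmod k$, the probability that $T_n$ is not $k$-divisible is $n^{1-k+o(1)}$ (Theorems~\ref{thm:random} and~\ref{thm:random-lower}).
\item[(c)] If every path of a tree $T$ with $m$ edges has only boundedly many vertices of large degree, then $R_2(T)\le m^{o(1)}$. This covers all trees of bounded diameter (Theorem~\ref{thm:shallow}).
\item[(d)] The maximum of $R_2(F)$ over star forests with $m$ edges is $\log_\tau m+\mathcal{O}(1)$, where $\tau=(1+\sqrt5)/2$ (Theorems~\ref{thm:stars} and~\ref{thm:stars-lower}).
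\end{itemize}
We do not determine the worst case over all trees.

The exponent in (b) has a simple explanation. A vertex whose degree is more than $k$ times any other degree must be split evenly among the parts, so its degree must be a multiple of $k$. Up to a factor $n^{o(1)}$, this obstruction is as likely as all obstructions together.

\medskip

\paragraph{\bf Related work}
Random regular graphs behave differently from random trees: Wormald \cite{Wor84} showed that almost all $r$-regular graphs with $r>2k$ are not $k$-divisible. Lee, Loh and Sudakov \cite{LLS13} proved that the largest $2$-divisible subgraph guaranteed in a graph with $m$ edges has $\Theta((m\log m)^{2/3})$ edges.

For (a), we first make the parts nearly isomorphic and then correct them by local recolourings. This two-step plan was used for cubic graphs in \cite{DPS21,KLPY22}. Our corrections take place in small fringe subtrees. That every fixed fringe subtree occurs in almost all trees is due to Schwenk \cite{Sch73}; for growing sizes see \cite{CD17}. We also separate small shapes, which are repeated many times, from large ones, which are rare. This is a form of the cut-point technique that is used for counting distinct fringe subtrees in \cite{RW15,SLW}.

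\section{Preliminaries}

Logarithms without a base are natural. We write $|t|$ for the number of vertices of a tree $t$. In a rooted tree, the \emph{fringe subtree} at $v$ is formed by $v$ and its descendants, and the \emph{branches} of $v$ are the fringe subtrees at its children. The branches of a rooted tree are those of its root.

\subsection{Two models of random trees}

We treat both models together. Give an isomorphism type $t$ of rooted or unrooted trees the \emph{weight} $\omega(t)=1/|\Aut t|$ in the labelled model and $\omega(t)=1$ in the unlabelled model. Automorphisms of rooted trees fix the root. Let $a_n$ and $u_n$ be the total weights of the rooted and of the unrooted trees with $n$ vertices. Then $T_n$ has type $t$ with probability $\omega(t)/u_n$.

Put $A(x)=\sum_n a_nx^n$. Let $S(x)=0$ in the labelled model and $S(x)=\sum_{i\ge2}A(x^i)/i$ in the unlabelled model. By the theorems of Cayley and Otter \cite{Ott48} (see \cite[Chapter VII]{FS09}),
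\begin{equation}\label{eq:otter}
a_n\in\Theta(\rho^{-n}n^{-3/2}),\quad u_n\in\Theta(\rho^{-n}n^{-5/2}),\quad A(\rho)=1,\quad \rho e^{1+S(\rho)}=1,
\end{equation}
where $\rho=1/e$ and $\rho=0.338\ldots$, respectively. In both cases $\rho<1/2<\sqrt\rho$, and $S$ is analytic for $|x|<\sqrt\rho$.

We use three properties of the weights.
\begin{itemize}
\item[(W1)] Rooting a tree does not decrease its weight. So if a set of rooted trees with $n$ vertices has total weight $c$, then $T_n$ has a rooting in this set with probability at most $c/u_n$.
\item[(W2)] If $t$ arises from disjoint rooted trees $t_1,\dots,t_j$ by adding edges between their roots, and $t$ is unrooted or rooted at one of these roots, then $\omega(t)\le\prod_i\omega(t_i)$. Indeed, $\prod_i\Aut t_i$ embeds into $\Aut t$.
\item[(W3)] Let $\mathcal A$ be a set of rooted trees, and let $0\le g(b)\le x^{|b|}$ for $b\in\mathcal A$, where $0<x<\sqrt\rho$. Summing over the rooted trees $t$ with all branches in $\mathcal A$, we have
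\[
\sum_t\omega(t)\prod_{b\text{ branch of }t}g(b)\le\exp\Big(\sum_{b\in\mathcal A}\omega(b)g(b)+S(x)\Big).
\]
In the labelled model this is the exponential formula. In the unlabelled model the left side equals $\prod_b(1-g(b))^{-1}=\exp(\sum_{i\ge1}\sum_bg(b)^i/i)$.
\end{itemize}

Finally, let $q_d=\rho^d/d!$ in the labelled model and $q_d=\rho^d$ in the unlabelled model. A star with $d$ leaves, rooted at its centre, has weight $q_d\rho^{-d}$. For fixed integers $c\ge1$ and $c'$,
\begin{equation}\label{eq:q}
q_{d+1}\le q_d/2\qquad\text{and}\qquad q_{cd+c'}=q_d^{\,c+o(1)}\quad(d\to\infty).
\end{equation}

\subsection{Balancing vectors}

We need three known tools. The first is a rounding argument of the kind used by B\'ar\'any and Grinberg \cite{BG81}.

\begin{lemma}\label{lem:round}
Let $v_{p,i}\in[0,c]^K$ for $1\le p\le N$ and $1\le i\le k$. There are indices $i(p)$ such that $\sum_pv_{p,i(p)}$ differs from $\frac1k\sum_{p,i}v_{p,i}$ by at most $cK$ in each coordinate.
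\end{lemma}

\begin{proof}
Take a vertex of the nonempty polytope given by $\lambda_{p,i}\ge0$, $\sum_i\lambda_{p,i}=1$ for all $p$, and $\sum\lambda_{p,i}v_{p,i}=\frac1k\sum v_{p,i}$. It has at most $N+K$ nonzero entries. Hence at most $K$ values of $p$ have more than one. Choose any $i(p)$ with $\lambda_{p,i(p)}>0$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $v_1,\dots,v_N\in\mathbb Z^K$ with $\sum_i\|v_i\|_\infty\le M$ and $N>K\log_2(2M+1)$. Then $\sum_i\lambda_iv_i=0$ for some $\lambda_i\in\{-1,0,1\}$ that are not all zero.
\end{lemma}

\begin{proof}
Two of the $2^N$ subset sums coincide. Subtract them.
\end{proof}

\begin{lemma}[Steinitz lemma \cite{GS80}]\label{lem:steinitz}
Finitely many vectors of norm at most $1$ in a $K$-dimensional normed space with sum zero can be ordered so that all partial sums have norm at most $K$.
\end{lemma}

\section{Upper Bounds}

We first give a deterministic condition that guarantees an optimal factorization, and verify it for random trees. Then we turn to shallow trees and to star forests.

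\subsection{Well-linked trees}

A \emph{link} in a tree $T$ is a path on five vertices, all of degree two in $T$. A subtree is \emph{link-free} if it contains no link of $T$. For $d\ge2$, the \emph{broom} $B_d$ is a path $v_1\cdots v_6$, rooted at $v_1$, with $d-1$ leaves attached to $v_6$.

\begin{defi}[well-linked trees]\label{def:linked}
Let $\ell\ge2$, $D\ge3$ and $H\ge1$ be integers, and let $s=(\ell D+1)H$. A tree $T$ is \emph{$(\ell,D,H)$-well-linked} if
\begin{itemize}
\item[(i)] all degrees are at most $\ell D$,
\item[(ii)] every link-free subtree has at most $H$ vertices, at most one of which has degree larger than $(\ell-1)D$ in $T$, and
\item[(iii)] $T$ can be rooted so that, for each $2\le d\le D$, at least $8s^9$ fringe subtrees are isomorphic to $B_d$.
\end{itemize}
\end{defi}

\begin{theorem}\label{thm:linked}
Let $T$ be an $(\ell,D,H)$-well-linked tree with $m$ edges, and let $k\ge\ell$. Then $T$ contains $k$ edge-disjoint isomorphic star forests with $\lfloor m/k\rfloor$ edges each.
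\end{theorem}

We colour edges with the elements of $\mathbb Z_k$. A colouring is \emph{admissible} if every monochromatic component is a star with at most $D$ edges. Its \emph{census} is the vector $\sum c_{d,i}e_{d,i}\in\mathbb R^{Dk}$, where $c_{d,i}$ counts the components with $d\geq 1$ edges and colour $i$, and the $e_{d,i}$ are unit vectors. The \emph{spread} of a vector at $d$ is $\max_ic_{d,i}-\min_ic_{d,i}$. A vector is \emph{balanced} if all its spreads are zero.

The next lemma lets us colour the two sides of a link independently and charge the link to its two sides. Define
\[
f(i)=\begin{cases}e_{1,i+1}+\frac12e_{2,i}&\text{if }k=2,\\ e_{1,i+1}+e_{1,i+2}&\text{if }k\ge3.\end{cases}
\]

\begin{lemma}\label{lem:link}
For all $i,j\in\mathbb Z_k$, a path with four edges has an admissible colouring in which the first edge avoids $i$, the last edge avoids $j$, and the census differs from $f(i)+f(j)$ by a balanced vector.
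\end{lemma}

\begin{proof}
For $k\ge3$, use $i+1,i+2$, followed by $j+1,j+2$ in an order that makes the two middle colours different. For $k=2$ and $i=j$, use $i+1,i,i,i+1$. In both cases the census is $f(i)+f(j)$. For $k=2$ and $i\ne j$, use $j,i,j,i$. Here the census and $f(i)+f(j)$ are both balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
If $k\ge s$, then $k$ exceeds the maximum degree and a standard argument applies (cf.~\cite{EW88}). Take a proper edge colouring with $k$ colours. If two classes differ in size by at least two, their union has a path component with more edges from the larger class, and we exchange the colours on it. This ends with matchings whose sizes differ by at most one, which proves the claim. So assume $k<s$, and note that $D\le s$.

\medskip\noindent
\textit{Step 1: Cutting into pieces.}
The brooms in (iii) all have the same height, so they are disjoint. In each of them, $v_1\cdots v_5$ is a link. Extend these links to a maximal family of vertex-disjoint links. Remove the edges and the three inner vertices of each chosen link, and call the remaining components \emph{pieces}.

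Each end of a chosen link is a leaf of a piece. By maximality, the non-leaves of a piece form a link-free subtree, if there are any. By (i) and (ii), a piece therefore has at most $s$ vertices, and at most one of them has degree larger than $(\ell-1)D$.

For an admissibly coloured piece $P$, let $v_P$ be its census plus one term $f(i)$ for each link end in $P$, where $i$ is the colour of the edge of $P$ at that end. The entries of $v_P$ lie in $[0,2s]$. By Lemma~\ref{lem:link}, any admissible colourings of the pieces extend to an admissible colouring of $T$ whose census is $\sum_Pv_P$ plus a balanced vector.

\medskip\noindent
\textit{Step 2: A nearly balanced colouring.}
Each copy of $B_d$ yields a piece that is a star with $d$ edges, namely $v_5v_6$ and $d-1$ edges ending in leaves of $T$. We call such a piece an \emph{absorber of type $(d,i,j)$} if one of these $d-1$ pendant edges has colour $j$ and all its other edges have colour $i$. We allow $i=j$. By (iii), we can create $8s^7$ absorbers of each type with $2\le d\le D$. This collection is invariant under adding $1$ to all colours, so its vectors $v_P$ have a balanced sum.

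Root every other piece at a vertex of largest degree. Distribute the edges at the root as evenly as possible over the $k$ colours. At every other vertex, distribute the edges to the children as evenly as possible over the $k-1$ colours that differ from the colour of the parent edge. This colouring is admissible, as are its $k$ cyclic shifts, and the average of $v_P$ over the shifts is balanced.

Choose the shifts by Lemma~\ref{lem:round}, with $c=2s$ and $K=Dk\le s^2$, and then colour the links. All spreads of the resulting census are at most $4s^3$.

\medskip\noindent
\textit{Step 3: Stars with at least two edges.}
From now on we only recolour pendant edges of absorbers, and we use each absorber once at most. This affects no component outside the absorber. Giving a pendant edge of an absorber of type $(d,i,i)$ a colour $j\ne i$ changes the census by
\[
-e_{d,i}+e_{d-1,i}+e_{1,j}.
\]
For $d=D,D-1,\dots,2$ in turn, use this operation to lower all $c_{d,i}$ to their minimum. For $d\ge3$, this increases the spread at $d-1$ by at most the spread at $d$. So the spread at $d$ is at most $4s^3D\le4s^4$ when it is treated. In total we perform at most $4s^5(s-1)$ operations, and each adds at most one to any $c_{1,i}$. Afterwards the spread at $1$ is at most $4s^6$, and all other spreads are zero.

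\medskip\noindent
\textit{Step 4: Single edges.}
Let $i\ne j$. In an absorber of type $(3,i,j)$, give the second pendant edge colour $j$. In an absorber of type $(2,i,j)$ and in one of type $(2,j,j)$, give the pendant edge colour $i$. The census changes by
\[
(e_{2,j}-e_{2,i}+e_{1,i}-e_{1,j})+(e_{2,i}-e_{1,i}-e_{1,j})+(e_{1,i}+e_{1,j}-e_{2,j})=e_{1,i}-e_{1,j}.
\]
After at most $4s^6k\le4s^7$ such transfers, the spread at $1$ is at most one. Steps 3 and 4 use at most $4s^4+4s^7\le8s^7$ absorbers of any type, so we do not run out.

If the spread at $1$ is one, delete a single-edge component from each colour with the larger count. Fewer than $k$ edges are deleted, and the colour classes become isomorphic star forests.
\end{proof}

\subsection{Random trees}

\begin{theorem}\label{thm:random}
Fix $\ell\ge2$. In both models, with probability at least $1-n^{1-\ell+o(1)}$, the tree $T_n$ contains, for every $k\ge\ell$, a family of $k$ edge-disjoint isomorphic star forests with $\lfloor(n-1)/k\rfloor$ edges each.
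\end{theorem}

The case $\ell=2$ gives:

\begin{cor}\label{cor:rational}
Almost all labelled trees and almost all unlabelled trees are rational.
\end{cor}

The proof of Theorem~\ref{thm:random} rests on three lemmas, which deal with large degrees, link-free subtrees and brooms.

\begin{lemma}\label{lem:degree}
There are numbers $\gamma_b\le q_b^{1-o(1)}$ (as $b\to\infty$) such that, for all $N,b\geq 1$, the rooted trees with $N$ vertices and root degree at least $b$ have total weight at most $\gamma_ba_N$.
\end{lemma}

\begin{proof}
Let $p_d$ be the sum of $\omega(t)\rho^{|t|}$ over the rooted trees with root degree $d$. In the labelled model, $p_d=\rho/d!$. In the unlabelled model, $\sum_dp_dz^d=\rho\prod_t(1-z\rho^{|t|})^{-1}$ converges for $0<z<1/\rho$. In both cases $p_d\le q_d^{1-o(1)}$.

A tree with $N$ vertices and root degree $d\ge1$ has a branch with at least $N/(2d)$ vertices. Removing this branch leaves a tree of root degree $d-1$. By (W2) and \eqref{eq:otter}, these trees have total weight
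\[
\mathcal O\big((N/d)^{-3/2}\rho^{-N}p_{d-1}\big)=\mathcal O(d^{3/2}p_{d-1}a_N).
\]
Sum over $d\ge b$ and use \eqref{eq:q}.
\end{proof}

\begin{lemma}\label{lem:linkfree}
There is a constant $\theta>1$ such that $T_n$ has a link-free subtree with more than $H$ vertices with probability $\mathcal O(n^{5/2}\theta^{-H})$.
\end{lemma}

\begin{proof}
In a rooted tree $t$, walk down from the root to the first vertex $v$ that does not have exactly one child. Let $j$ be the depth of $v$. Define $\nu(t)=5$ if $j\ge6$, and otherwise $\nu(t)=j+1+\sum_b\nu(b)$, summed over the branches of $v$. If $j\ge6$, the vertices at depths $1,\dots,5$ form a link. By induction, a link-free subtree containing the root has at most $\nu(t)$ vertices, and $\nu(t)\le|t|$.

For $1\le\theta<\rho^{-1/2}$, put $y_N=\sum_{|t|\le N}\omega(t)\rho^{|t|}\theta^{\nu(t)}$. The trees with $j\ge6$ contribute at most $\theta^5\rho^6A(\rho)$. To the others we apply (W3) at $v$, leaving out the case of a single branch. This gives $y_N\le\Phi_\theta(y_{N-1})$, where
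\[
\Phi_\theta(y)=\theta^5\rho^6+\big(e^{y+S(\rho\theta)}-y\big)\sum_{j=1}^6(\rho\theta)^j.
\]
The function $\Phi_\theta$ is increasing for $y\ge0$. From \eqref{eq:otter} we get $\Phi_1(1)=1$ and $\Phi_1'(1)=1-\rho^6<1$. So $\Phi_1(y^*)<y^*$ for some $y^*>1$, and by continuity $\Phi_\theta(y^*)\le y^*$ for some $\theta>1$.

Since $y_0=0$, it follows that $y_N\le y^*$ for all $N$. The rooted trees with $n$ vertices and $\nu(t)>H$ thus have weight at most $y^*\rho^{-n}\theta^{-H}$. Now apply (W1).
\end{proof}

\begin{lemma}\label{lem:broom}
There is a constant $c>0$ such that, uniformly in $d\ge2$ and $K\geq 1$, the tree $T_n$ has a rooting with fewer than $K$ fringe subtrees isomorphic to $B_d$ with probability $\mathcal O(n^{5/2}2^Ke^{-cnq_{d-1}})$.
\end{lemma}

\begin{proof}
Let $\mu=\omega(B_d)\rho^{|B_d|}=\rho^6q_{d-1}\le1$. The function $xe^{1+S(x)}$ is Lipschitz on $[\rho,1/2]$ and equals $1$ at $\rho$. So there is a constant $c_0\in(0,1)$, independent of $d$, such that $x=\rho(1+c_0\mu)$ satisfies $x\le1/2$ and $xe^{1+S(x)}\le1+\mu/2$.

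Let $X(t)$ count the fringe copies of $B_d$ in $t$, and let $g(t)=x^{|t|}2^{-X(t)}$. Then $g(t)=x\prod_bg(b)$, with the product over the branches of $t$, except that for $t=B_d$ there is an extra factor $1/2$.

Let $\mathcal A_0$ be the set of fringe subtrees of $B_d$, and let $\mathcal A_{j+1}$ be the set of rooted trees with all branches in $\mathcal A_j$. These sets increase and exhaust all rooted trees. Put $y_j=\sum_{t\in\mathcal A_j}\omega(t)g(t)$. The types in $\mathcal A_0$ have distinct sizes, so $y_0\le\sum_{i\ge1}x^i\le1$. If $y_j\le1$, then (W3) gives
\[
y_{j+1}\le xe^{1+S(x)}-\tfrac12\omega(B_d)x^{|B_d|}\le1.
\]
Hence $\sum_t\omega(t)g(t)\le1$. The rooted trees with $n$ vertices and $X(t)<K$ therefore have weight at most $2^Kx^{-n}\le2^K\rho^{-n}e^{-c_0\mu n/2}$, and (W1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $H=\lceil\log^2n\rceil$, and let $D$ be the largest integer with $q_D\ge(\log n)^{30}/n$. By \eqref{eq:q}, we have $D\to\infty$, $D\in\mathcal O(\log n)$ and $q_D=n^{-1+o(1)}$. In particular $s=(\ell D+1)H\in\mathcal O(\log^3n)$. By Theorem~\ref{thm:linked}, it suffices to bound the probability that a condition of Definition~\ref{def:linked} fails.

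By (W1) and Lemma~\ref{lem:degree}, condition (i) fails with probability at most $\gamma_{\ell D}a_n/u_n\le n^{1-\ell+o(1)}$.

By Lemma~\ref{lem:linkfree}, the size bound in (ii) fails with probability $e^{-\Omega(\log^2n)}$. If it holds but (ii) fails, then a path with $2\le j\le H$ vertices joins two vertices of degree larger than $(\ell-1)D$. Deleting the edges of this path leaves $j$ rooted trees, of which the first and the last have root degree at least $(\ell-1)D$. By (W2) and Lemma~\ref{lem:degree}, such trees have total weight at most $\gamma_{(\ell-1)D}^2[x^n]A(x)^j$. Singling out a factor of size at least $n/j$ and using $A(\rho)=1$, we get
\[
[x^n]A(x)^j\in\mathcal O\big(j\,(n/j)^{-3/2}\rho^{-n}\big).
\]
So this event has probability $\mathcal O(H^{7/2}n\gamma_{(\ell-1)D}^2)$, which is at most $n^{1-2(\ell-1)+o(1)}\le n^{1-\ell+o(1)}$.

Finally, $8s^9\in\mathcal O(\log^{27}n)$, whereas $nq_{d-1}\ge\log^{30}n$ for $d\le D$. By Lemma~\ref{lem:broom} and a union bound over $d$, condition (iii) fails with probability $e^{-\Omega(\log^{30}n)}$.
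\end{proof}

\subsection{Shallow trees}

In the rest of this section $k=2$, and the colours are red and blue. The trees of the next class need not have any links, and their degrees may be arbitrarily large.

\begin{defi}[shallow trees]
A tree is \emph{$(h,b)$-shallow} if no path contains more than $h$ vertices of degree larger than $b$.
\end{defi}

\begin{theorem}\label{thm:shallow}
For every integer $h\ge0$ and every $\varepsilon>0$ there is a $\delta>0$ such that, for all sufficiently large $m$, every $(h,m^\delta)$-shallow tree $T$ with $m$ edges satisfies $R_2(T)\le m^\varepsilon$.
\end{theorem}

The proof is an induction in which roots have prescribed partners. Let $\kappa$ be a function on rooted trees, whose values we call \emph{classes}. A \emph{$\kappa$-system} is a possibly empty set of ordered pairs $(t,t')$ of rooted trees with $\kappa(t)=\kappa(t')$, where all trees are vertex-disjoint. It is \emph{solvable} if the edges of its trees can be coloured so that some permutation of all their vertices maps the red edges onto the blue edges and, for each pair $(t,t')$, maps the root of $t$ to the root of $t'$.

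To \emph{reverse} a system means to reverse all its pairs. A \emph{combination} of a list of vertex-disjoint systems is the union of a nonempty sublist, in which some members may be reversed.

Let $\mathcal S(h,\delta,M)$ be the set of rooted trees with at most $M$ vertices in which no root-to-leaf path has more than $h$ vertices with more than $M^\delta$ children.

\begin{lemma}\label{lem:systems}
For all $h\ge0$ and $\varepsilon>0$ there are $\delta>0$ and $L$ with the following property. For all sufficiently large $M$, there is a function $\kappa$ on $\mathcal S(h,\delta,M)$ with at most $L$ values such that every list of at least $M^\varepsilon$ vertex-disjoint $\kappa$-systems, with at most $M$ vertices in total, has a solvable combination.
\end{lemma}

\begin{proof}
Let $\mathcal P$ and $\mathcal Q$ be systems such that the trees of $\mathcal Q$ are fringe subtrees of the trees of $\mathcal P$. We say that $\mathcal P$ \emph{reduces to} $\mathcal Q$ if we can colour the edges outside the trees of $\mathcal Q$ and choose a permutation $\psi$ of the vertices outside them so that the following holds. If $\psi$ is extended by the assignments of roots prescribed by $\mathcal Q$, then it maps the red edges onto the blue edges and obeys the assignments prescribed by $\mathcal P$. In this case, a solution of $\mathcal Q$ gives a solution of $\mathcal P$. Reductions are compatible with disjoint unions, and also with reversal (exchange the colours and invert the map).

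We use induction on $h$. Call a vertex \emph{large} if it has more than $M^\delta$ children, and \emph{small} otherwise. All trees with a small root get the same class $*$. For $h=0$, take $L=1$ and $\delta=\varepsilon/5$.

For $h\ge1$, let $\delta',L',\kappa'$ be given by the lemma for $h-1$ and $\varepsilon/3$. Put
\[
\eta=\frac{\varepsilon}{20L'},\quad W=\lceil M^\eta\rceil,\quad L=1+(1+\lfloor1/\eta\rfloor)^{L'},\quad\delta=\min\Big\{\delta',\frac{\varepsilon}{5L}\Big\}.
\]
If $t$ has a large root, then its branches lie in $\mathcal S(h-1,\delta',M)$. Let $w(t)\in\mathbb Z^{L'}$ list the numbers $w_\lambda(t)$ of its branches in the $\kappa'$-classes $\lambda$. The class $\kappa(t)$ is the vector with entries
\[
\alpha_\lambda=\lfloor\log_W\max\{1,w_\lambda(t)\}\rfloor\le1/\eta.
\]
Let $N=\lceil M^{\varepsilon/4}\rceil$. We carry out two reductions.

\medskip\noindent
\textit{Step 1: Any $N$ of the systems have a combination that reduces to a $\kappa$-system in which all roots are large.}

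Call a vertex \emph{upper} if it and all its ancestors are small. In a pair $(t,t')$ of class $*$, label the root of $t$ blue and the root of $t'$ red. Give every other upper vertex the label opposite to that of its parent. Colour the edges from an upper vertex to its children with its label.

The \emph{profile} of an upper vertex lists the numbers of its branches in the $\kappa$-classes. There are at most $(M^\delta+1)^L\in\mathcal O(M^{\varepsilon/5})$ profiles. For each system and each profile, record the number of red upper vertices minus the number of blue ones. Reversal negates these numbers, so by Lemma~\ref{lem:pigeon} they all vanish for some combination.

In this combination, let $\psi$ map the red upper vertices bijectively to the blue ones, preserving profiles. For each red $v$, match the branches of $v$ with those of $\psi(v)$, preserving classes. The matched pairs of class $*$, together with the original pairs of class $*$, give a bijection from the blue upper vertices to the red ones. This completes $\psi$. The remaining matched pairs and the remaining original pairs form the reduced system.

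For $h=0$ the reduced system is empty, and we are done. Let $h\geq 1$.

\medskip\noindent
\textit{Step 2: Any $N$ vertex-disjoint $\kappa$-systems with large roots and at most $M$ vertices in total have a combination that reduces to a $\kappa'$-system.}

For a tree $t$ of class $\alpha$, put $g_\lambda=W^{\max\{\alpha_\lambda-1,0\}}$. The \emph{cell} of $t$ consists of $\alpha$ and the numbers $\lfloor w_\lambda(t)/g_\lambda\rfloor<W^2$. Within a cell, the values $w_\lambda$ differ by at most $g_\lambda-1$.

For each set $\{\sigma,\sigma'\}$ of one or two cells, record the sum of $w(t)-w(t')$ over the pairs with cells $(\sigma,\sigma')$ or $(\sigma',\sigma)$. If $\sigma\ne\sigma'$, also record the difference between the numbers of pairs of these two kinds. These are $\mathcal O(W^{4L'})=\mathcal O(M^{\varepsilon/5})$ integers, and reversal negates them. By Lemma~\ref{lem:pigeon}, they all vanish for some combination.

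Fix $\{\sigma,\sigma'\}$ and group the corresponding pairs of this combination into \emph{units}. If $\sigma=\sigma'$, a unit is a single pair. Otherwise, it is a pair with cells $(\sigma,\sigma')$ followed by a pair with cells $(\sigma',\sigma)$. The sum of $w(t)-w(t')$ over a unit has absolute value at most $2(g_\lambda-1)$ in coordinate $\lambda$, and the sum over all units is zero. By Lemma~\ref{lem:steinitz}, we can order the units so that all partial sums are bounded by $2L'(g_\lambda-1)$ in coordinate $\lambda$.

We obtain a cyclic sequence $(t_1,t_1'),\dots,(t_p,t_p')$ in which $t_i'$ and $t_{i+1}$ lie in the same cell. Define integer vectors by
\[
x_{1,\lambda}=(2L'+2)(g_\lambda-1),\qquad x_{i+1}=x_i+w(t_{i+1})-w(t_i').
\]
Then $x_{p+1}=x_1$. If the $i$-th pair starts a unit, then
\[
x_i-x_1=\sum_{j<i}\big(w(t_j)-w(t_j')\big)+w(t_i)-w(t_1)
\]
is bounded by $(2L'+1)(g_\lambda-1)$ in coordinate $\lambda$. One further step changes this coordinate by at most $g_\lambda-1$. Thus $0\le x_{i,\lambda}\le(4L'+4)(g_\lambda-1)$ for all $i$. This upper bound is zero if $\alpha_\lambda=0$, and at most $W^{\alpha_\lambda}$ otherwise, since $M$ is large. Hence $x_i\le w(t_i)$ and $x_i\le w(t_i')$ in every coordinate.

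At the root of $t_i$, colour the edges to $x_{i,\lambda}$ branches of each class $\lambda$ red, and the other edges blue. Do the same at the root of $t_i'$ with the colours exchanged. Let $\psi$ map the root of $t_i$ to that of $t_i'$, and the root of $t_i'$ to that of $t_{i+1}$. Since
\[
w(t_i')-x_i=w(t_{i+1})-x_{i+1},
\]
the branches below red edges at each root $v$ can be matched with the branches below blue edges at $\psi(v)$, preserving $\kappa'$-classes. Taken over all $\{\sigma,\sigma'\}$, these pairs form the required $\kappa'$-system.

\medskip
For large $M$ we have $M^\varepsilon\ge N^2\lceil M^{\varepsilon/3}\rceil$. Applying Step 1 and then Step 2 to disjoint groups of $N$ systems therefore yields at least $M^{\varepsilon/3}$ vertex-disjoint $\kappa'$-systems. By induction they have a solvable combination, and this gives a solvable combination of the original list.
\end{proof}

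\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Apply Lemma~\ref{lem:systems} with $h$, $\varepsilon/2$ and $M=m+1$, and let $N=\lceil M^{\varepsilon/2}\rceil$. Every subtree of $T$, with any root, lies in $\mathcal S(h,\delta,M)$. We keep a pool of at most $2N+L$ uncoloured trees, which initially contains only $T$.

In one round, root each tree of the pool so that every branch has at most half of its vertices. At each root, pair up branches of equal class. At most $L$ branches per root remain, and we detach them by deleting their edges to the root. Pair up all detached branches by class as well, again leaving at most $L$.

Regard each pair as a system. As long as at least $N$ pairs remain, remove a solvable combination and colour it. If a pair $(t,t')$ of this combination is attached to a root, colour the edge to $t$ red and the edge to $t'$ blue. The isomorphism extends to these edges by fixing that root. At the end, detach the fewer than $N$ remaining pairs. Their trees and the unpaired branches form the next pool.

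A round deletes at most $(2N+L)L+2N$ edges, and the pool is empty after at most $\log_2M+1$ rounds. Hence $R_2(T)\in\mathcal O(m^{\varepsilon/2}\log m)$.
\end{proof}

\begin{example}
A tree of diameter less than $h$ is $(h,2)$-shallow, and so is each of its subdivisions. For fixed $h$, all these trees satisfy $R_2(T)\le m^{o(1)}$. With $h=0$, the same bound follows for trees of maximum degree $m^{o(1)}$.
\end{example}

\subsection{Star forests}

\begin{theorem}\label{thm:stars}
Every star forest $F$ with $m\ge1$ edges satisfies $R_2(F)\le\log_\tau m+2$.
\end{theorem}

The \emph{size} of a star is its number of edges. The following lemma handles a whole group of stars with one deletion.

\begin{lemma}\label{lem:cycle}
Let $w_1\ge\dots\ge w_p$ be the sizes of $p\geq 1$ disjoint stars, and suppose that they are all odd. There is a $j\ge1$ such that the first $j$ stars become $2$-divisible after one deletion, and such that $w_{j+1}+w_{j+2}<w_1$ if $j+2\le p$.
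\end{lemma}

\begin{proof}
For odd $i\le p$, let $G_i=(w_1-w_2)+(w_3-w_4)+\dots+(w_{i-2}-w_{i-1})$, with $G_1=0$. Along the odd indices, $G_i$ is nondecreasing and $G_i+w_i$ is nonincreasing. Let $j$ be the largest odd index with $G_j\le w_j$. If $j+2\le p$, then
\[
w_{j+2}<G_{j+2}=G_j+w_j-w_{j+1}\le w_1-w_{j+1}.
\]

Put $r_0=(G_j+w_j)/2$ and $r_i=w_i-r_{i-1}$ for $1\le i\le j$. For even $i$ we have $r_i=r_0-G_{i+1}\ge(w_j-G_j)/2\ge0$. For odd $i$ we have $r_i=G_i+w_i-r_0\ge r_0$, with equality for $i=j$. All $r_i$ lie in $\frac12+\mathbb Z$.

Round $r_0$ and the $r_i$ with odd $i$ down, and round the others up. We obtain nonnegative integers with $r_0=r_j$, $r_0+r_1=w_1-1$, and $r_{i-1}+r_i=w_i$ for $2\le i\le j$. Delete one edge of the first star, and give the $i$-th star $r_{i-1}$ red and $r_i$ blue edges. Both colours then have stars of sizes $r_1,\dots,r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
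Split each star of even size into two halves. Apply Lemma~\ref{lem:cycle} repeatedly to the other stars until none is left. Suppose that this produces $g\geq 1$ groups, with largest sizes $z_1\ge\dots\ge z_g\ge1$. The lemma gives $z_i>z_{i+1}+z_{i+2}$ for $i\le g-2$. Hence $m\ge z_1\ge\tau^{g-2}$, while $R_2(F)\le g$.
\end{proof}

\section{Lower Bounds}

We now show that the exponent in Theorem~\ref{thm:random} and the main term in Theorem~\ref{thm:stars} are best possible.

\subsection{Random trees}

\begin{theorem}\label{thm:random-lower}
Fix $k\ge2$. In both models, for $n\equiv1\pmod k$, the probability that $T_n$ is not $k$-divisible is $n^{1-k+o(1)}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:random} with $\ell=k$. For the lower bound, fix $\eta>0$ and let $D$ be the least integer with $q_D\le n^{-1-\eta}$. Then $q_D=n^{-1-\eta+o(1)}$ and $D\in\mathcal O(\log n)$. Put $N=n-kD-1$.

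By Lemma~\ref{lem:degree}, the unrooted trees with $N$ vertices and a vertex of degree at least $D$ have weight at most $\gamma_Da_N$. In both models, the rootings of such a tree $t$ have total weight at most $N\omega(t)$. Since $N\gamma_D\to0$, the rooted trees with $N$ vertices and all degrees below $D$ have weight $(1-o(1))a_N$.

Given such a rooted tree $t$, join its root to the centre $v$ of a new star with $kD$ leaves. In the resulting unrooted tree $T$, the vertex $v$ has degree $kD+1$, and all other degrees are at most $D$. Suppose that $T$ is $k$-divisible. In some part, $v$ has degree larger than $D$. Every part has a vertex of this degree, and it can only be $v$. So $k$ divides $kD+1$, a contradiction.

The tree $T$ determines $t$, and $\omega(T)=\omega(t)q_{kD}\rho^{-kD}$. By \eqref{eq:otter} and \eqref{eq:q}, these trees have total probability
\[
(1-o(1))\frac{a_Nq_{kD}\rho^{-kD}}{u_n}=\Theta(nq_{kD})=n^{1-k(1+\eta)+o(1)}.
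\]
As $\eta>0$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Star forests}

\begin{theorem}\label{thm:stars-lower}
For every $m\ge1$ there is a star forest $F$ with $m$ edges and $R_2(F)\ge\log_\tau m-\mathcal O(1)$.
\end{theorem}

\begin{proof}
Let $z_{-1}=z_0=0$. For $i\ge1$, let $z_i$ be the least odd integer with $z_i\ge z_{i-1}+z_{i-2}+i$. The numbers $y_i=z_i+i+4$ satisfy $y_i\le y_{i-1}+y_{i-2}$, so $z_i\in\mathcal O(\tau^i)$. The largest $p$ with $z_1+\dots+z_p\le m$ is therefore at least $\log_\tau m-\mathcal O(1)$. Let $F$ consist of stars of sizes $z_1,\dots,z_p$, with the remaining edges added to the last star.

Suppose that, after some deletions, the $i$-th star has $r_i$ red and $b_i$ blue edges and the colour classes are isomorphic. Then there is a permutation $\pi$ of $\{1,\dots,p\}$ with $r_i=b_{\pi(i)}$ for all $i$. A fixed point $i<p$ accounts for at least one deletion, because $z_i$ is odd.

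Consider a longer cycle of $\pi$, with largest element $i$. If its length is two, then $r_i+b_i=b_{\pi(i)}+r_{\pi(i)}\le z_{i-1}$. Otherwise, $r_i+b_i\le z_{\pi(i)}+z_{\pi^{-1}(i)}\le z_{i-1}+z_{i-2}$. In either case the $i$-th star has lost at least $i$ edges, and $i$ is at least the length of the cycle. Summing over all cycles gives $R_2(F)\ge p-1$.
\end{proof}

\section{Conclusion and Open Problems}

We have determined $R_k$ for almost all trees, the exponent of the proportion of exceptions, and the worst case of $R_2$ for star forests up to an additive constant.

The worst case over all trees remains open. In particular, does $R_2(T)\le m^{o(1)}$ hold for every tree with $m$ edges? Our proof does not show this, since the number of classes in Lemma~\ref{lem:systems} grows like a tower in $h$. Two further problems are to extend Theorems~\ref{thm:shallow} and~\ref{thm:stars} to $k\ge3$, and to identify the factor $n^{o(1)}$ in Theorem~\ref{thm:random-lower}.

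\end{document}
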